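\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\mono}{\mathbf{Mono}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\con}{\mathsf{sup}}

\begin{document}

\title{\textbf{Interpreting type theory in an elementary higher topos: a short proof}}
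\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cherradi's theorem that every elementary higher topos is presented by a model of homotopy type theory. Working in simplicial presheaves, we define a type to be a strong deformation retract of a free trivial fibration over a representable family. Such data can be glued, and extended along monomorphisms, by hand. This produces strict univalent universes without Shulman's universe construction and without any description of the injective fibrations. One further argument supplies sums, pushouts, natural numbers and $W$-types.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The equations of type theory hold on the nose, while those of a quasicategory hold up to coherent homotopy. To interpret the former in the latter, one looks for a strict model that presents the given quasicategory. Voevodsky found one for spaces (\cite{KL21}), and Shulman for all Grothendieck $(\infty,1)$-topoi (\cite{Shu19}). Cherradi then used the Yoneda embedding to reach elementary higher topoi, which need not be presentable (\cite{Che22}).

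The hard part is the construction of universes. A strict universe is assembled from families over representable objects, and a map of simplicial presheaves need not be an injective fibration when its restrictions to these objects are. Shulman overcomes this by characterizing the injective fibrations through a cobar construction, and by proving an existence theorem for universes of structured fibrations. The proof in \cite{Che22} uses both results. It equips a fibration with Shulman's structure and with a homotopy classifying map, and checks the three hypotheses of the existence theorem. It then appeals to \cite{LW15} for strict substitution, and builds a model structure on a category of algebras to obtain $W$-types. More recently, Maruyama (\cite{Mar26}) and Petrowitsch (\cite{Pet26}) have proved versions of the internal language conjecture. These are much stronger statements about the theory with $\Sigma$, $\Pi$, identity types and universes, and they include the existence of a model of that theory. Both proofs again go through Shulman's universes.

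Our observation is that there is no need to recognize arbitrary injective fibrations. The quasicategory already provides one fibration $\pi$, and each fibration $X$ that we care about has a weak equivalence to a pullback $E$ of $\pi$. The object $X^+$ of partial elements of $X$ over $E$ is a trivial fibration over $E$ for formal reasons, and $X$ is a strong deformation retract of it. Conversely, every such retract is a fibration equivalent to $E$. So the deformation witnesses both fibrancy and classification, and it can plainly be glued. We take it as part of the definition of a type. The universe of types is then a presheaf given by a formula, and a single lifting problem shows that it is equivalent to the base of $\pi$.

The result is Theorem~\ref{main}: every elementary higher topos is presented by a model with dependent sums and products, identity types, univalent universes, sums, pushouts and propositional resizing, and with those $W$-types that exist in the topos. As in \cite{Che22}, we assume countably many inaccessible cardinals. The model is split by construction, its universes are cumulative, and they are also closed under sums and pushouts. We do not address the internal language conjecture.

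Several ingredients are borrowed. The use of simplicial presheaves on the topos, and the idea of attaching a homotopy classifying map to a fibration, come from \cite{Che22}. Representable maps model types in \cite{Awo18} and \cite{NU22}. Strict families are encoded as in \cite{HS97}, and operations are chosen on generic contexts by Voevodsky's method (\cite{KL21}, \cite{LW15}). The link between partial elements and trivial fibrations is familiar from cubical models (\cite{CCHM18}, \cite{GS17}). The proof of Proposition~\ref{extension} adapts the deformation retract step in the proof of univalence in \cite{KL21} and \cite{Shu15}, and we then recognize univalence as in \cite{GK17}. Section~\ref{s4} combines homotopy-initial algebras (\cite{AGS17}) with the idea of adding fillers as constructors (\cite{LS20}, \cite{CHM18}).

\section*{Overview of the paper}
\addcontentsline{toc}{section}{Overview of the paper}

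Section~\ref{s1} collects the facts that we need about presheaves. Section~\ref{s2} defines types and shows that they model Martin-L\"of type theory. Universes are built in Section~\ref{s3}, and inductive types in Section~\ref{s4}. Section~\ref{s5} applies all this to an elementary higher topos. The appendix contains two routine translations between simplicial homotopies and identity types.

\section{Rigidifying through presheaves}
\label{s1}

Throughout, $\cC$ is a small quasicategory that is finitely complete and locally cartesian closed. We write $j:\cC\to\cP$ for its Yoneda embedding into presheaves of spaces, and $\cM$ for the category of simplicial functors $\mathfrak{C}(\cC)^{op}\to\mathbf{SSet}$ with the injective model structure. An object of $\cM$ and the object of $\cP$ that it presents have the same name, and $\Map_\Gamma$ is the simplicial hom of $\cM_{/\Gamma}$. The following facts are standard.

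\begin{enumerate}[label=(M\arabic*)]
\item $\cM$ is a right proper combinatorial simplicial model category presenting $\cP$. Its cofibrations are the monomorphisms and its weak equivalences are objectwise (\cite[A.3.3.2, 4.2.4.4]{Lur09}). Hence $\cM_{/\Gamma}$ presents $\cP_{/\Gamma}$ for every $\Gamma$, and strict pullbacks of fibrations present pullbacks.
\item $\cM$ is the category of presheaves of sets on the objects $\mathrm{Hom}(-,c)\times\Delta^k$, which we call \emph{cells}. Indeed, mapping out of a cell is evaluation at $(c,k)$, and these evaluations preserve colimits and jointly reflect isomorphisms. An \emph{element} of $\Gamma$ is a map from a cell to $\Gamma$. Objects over $\Gamma$ amount to presheaves on the category $\el(\Gamma)$ of elements.
\item Pullback along a fibration $f$ preserves monomorphisms and weak equivalences. Its right adjoint $f_*$ is therefore right Quillen, and presents the dependent product of $\cP$.
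\end{enumerate}

Given $X\to E$ in $\cM$, let $X^+\to E$ be the partial map classifier of $X$ in $\cM_{/E}$. Thus a map $Z\to X^+$ over $E$ is a subobject $Z'\subseteq Z$ with a map $Z'\to X$ over $E$. Explicitly, an element of $X^+$ over $e:d\to E$ is a subobject of the cell $d$, together with a lift to $X$ of the restriction of $e$.

\begin{lemma}
\label{plus}
The map $X\to E$ factors as a monomorphism $X\to X^+$ followed by a trivial fibration $X^+\to E$. This factorization commutes with pullback along any map to $E$.
\end{lemma}

\begin{proof}
The monomorphism is the inclusion of total maps among partial maps. If $Z_0\subseteq Z$, a partial map on $Z_0$ is also a partial map on $Z$, which solves every lifting problem against $Z_0\to Z$. The last claim follows from the explicit description.
\end{proof}

\begin{definition}
Let $\bS$ be a pullback-stable class of arrows of $\cC$. A map $X\to\Gamma$ of $\cP$ is an \emph{$\bS$-map} if its pullback along each $j(c)\to\Gamma$ is, up to equivalence, the image of an arrow of $\bS$. When $\bS$ consists of all arrows, we call such a map \emph{representable}. We write $\cR(\Gamma)\subseteq\cP_{/\Gamma}$ for the full subcategory of representable maps.
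\end{definition}

\begin{proposition}
\label{rep}
\leavevmode
\begin{enumerate}
\item Pullback gives an equivalence $\cR(\Gamma)\simeq\lim_{j(c)\to\Gamma}\cC_{/c}$.
\item The functor $\Gamma\mapsto\cR(\Gamma)^\simeq$ is represented by the presheaf $c\mapsto(\cC_{/c})^\simeq$.
\item If $\bS$ is closed under composition, under dependent products, or under relative diagonals, then so are the $\bS$-maps.
\end{enumerate}
\end{proposition}

\begin{proof}
The presheaf $\Gamma$ is the colimit of the $j(c)$ over it, so descent (\cite[6.1.3.9]{Lur09}) gives $\cP_{/\Gamma}\simeq\lim\cP_{/j(c)}$. This restricts to (1), and taking cores gives (2). The operations in (3) commute with pullback, so we may work over some $j(c)$. It remains to note that $j$ preserves finite limits and dependent products. For the latter, given $f:b\to a$ and $x\to b$, we have naturally in $c\to a$
\[
\Map_{j(a)}\big(j(c),j(f)_*j(x)\big)\simeq\Map_{j(b)}\big(j(c\times_ab),j(x)\big)\simeq\Map_a(c,f_*x).\qedhere
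\]
\end{proof}

Fix a fibration $\pi:\tilde U\to U$ between fibrant objects that presents the universal representable map. For $a:\Gamma\to U$ in $\cM$, put $E_a=a^*\tilde U$. Then $a\mapsto E_a$ induces an equivalence
\begin{equation}
\label{class}
\Map(\Gamma,U)\simeq\cR(\Gamma)^\simeq.
\end{equation}

Let $U_\bS\subseteq U$ consist of the elements $a$ for which $E_a$ is an $\bS$-map. A map $a:\Gamma\to U$ lands in $U_\bS$ exactly when $E_a\to\Gamma$ is an $\bS$-map. The inclusion $U_\bS\to U$ is objectwise an inclusion of connected components, so it is a fibration. We say that an object $u$ of $\cC$ \emph{classifies} $\bS$ if $U_\bS\simeq j(u)$. This is the same as saying that $\bS$ is the class of pullbacks of a univalent map $\tilde u\to u$.

\section{Adding strict types}
\label{s2}

From now on we fix inaccessible cardinals $\kappa_0<\kappa_1<\cdots$ larger than the size of $\cC$. The model structure is generated by maps of size less than $\kappa_0$, so we may take $\pi$ of size less than $\kappa_0$. A map of $\cM$ is \emph{$n$-small} if each element of its codomain has fewer than $\kappa_n$ preimages. By inaccessibility, $n$-small maps are closed under pullback, composition, dependent products, relative path objects and $(-)^+$.

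\begin{definition}
\label{type}
A \emph{type} over an object $\Gamma$ of $\cM$ is a tuple $A=(a,Y,X,H)$, where
\begin{itemize}
\item $a:\Gamma\to U$ is a map;
\item $Y$ is a presheaf of sets on $\el(E_a)$ whose values are cardinals; we regard it as an object over $E_a$, and put $Z=Y^+$;
\item $X\subseteq Z$ is a subobject;
\item $H:Z\times\Delta^1\to Z$ is a strong deformation retraction onto $X$ over $\Gamma$, meaning that $H_0$ is the identity, $H_1$ lands in $X$, and $H$ is the constant homotopy on $X$.
\end{itemize}
We write $\Gamma.A$ for $X$. A \emph{term} of $A$ is a section of the \emph{projection} $\Gamma.A\to\Gamma$. The type has \emph{level $n$} if all values of $Y$ are less than $\kappa_n$.
\end{definition}

Note that a type of level $n$ also has level $n+1$. For $\sigma:\Gamma'\to\Gamma$, we define $A\sigma$ by precomposing $a$ with $\sigma$, precomposing $Y$ with $\el(E_{a\sigma})\to\el(E_a)$, and pulling back $X$ and $H$. This is strictly functorial in $\sigma$, and so are the canonical pullback squares from $\Gamma'.A\sigma\to\Gamma'$ to $\Gamma.A\to\Gamma$.

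Each of the four components is specified element by element, subject only to conditions on elements. A type over $\Gamma$ is therefore the same thing as a compatible family of types over the cells $d\to\Gamma$. In other words, types of level $n$ are strictly classified by the object $V_n$ of $\cM$ given by
\[
V_n(d)=\{\text{types of level $n$ over $d$}\}.
\]
This object has at most $\kappa_n$ elements. Indeed, there are fewer than $\kappa_0$ choices for $d$ and $a$, at most $\kappa_n$ for $Y$, and then fewer than $\kappa_n$ for $X$ and $H$.

\begin{proposition}
\label{realize}
\leavevmode
\begin{enumerate}
\item The projection of a type $A=(a,Y,X,H)$ is a representable fibration, equivalent over $\Gamma$ to $E_a$. It is $n$-small if $A$ has level $n$.
\item Every representable fibration $X\to\Gamma$ is isomorphic to the projection of a type $A$, such that $A\sigma$ has level $n$ whenever $\sigma^*X$ is $n$-small.
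\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{plus}, $Z\to E_a$ is a trivial fibration. So $Z\to\Gamma$ is a fibration equivalent to $E_a$, and so is its deformation retract $X$. If $A$ has level $n$, then $Z\to\Gamma$ is $n$-small.

(2) By \eqref{class}, there are a map $a$ and a weak equivalence $X\to E_a$ over $\Gamma$. Choose a bijection from each fiber of this weak equivalence to its cardinality. This gives a presheaf $Y$ isomorphic to $X$ over $E_a$, with the required bound on levels. The inclusion $X\cong Y\to Z=Y^+$ is a trivial cofibration between fibrations over $\Gamma$. It therefore has a retraction $r$ over $\Gamma$. To obtain $H$, extend the identity, $r$ and the constant homotopy along the trivial cofibration $Z\times\partial\Delta^1\cup X\times\Delta^1\to Z\times\Delta^1$.
\end{proof}

The types that have a level make $\cM$ into a category with attributes, which we call \emph{the model}. We interpret each rule in it by the following procedure.

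An instance of the premises of a rule over $\Gamma$ is a finite list of types and terms over $\Gamma$ and its extensions. Instances all of whose types have level $n$ are again determined cell by cell, so they are classified by an object $G_n$. The union $G=\bigcup_nG_n$ carries a \emph{generic instance}, and every instance is its pullback along a unique map $\Gamma\to G$. (The generic types have a level over each $G_n$, so operations defined earlier apply to them by gluing.) We choose the conclusion once, over $G$, and define it elsewhere by substitution. The resulting operation is strictly stable, and it satisfies every equation that holds over $G$.

For a formation rule, it is enough to give a representable fibration over $G$ that is $n$-small over each $G_n$. Proposition~\ref{realize}(2) turns it into a type, and the resulting type former preserves levels.

Let $\cT$ be the contextual core of the model. Its objects are the contexts $1.A_1\cdots A_k$, its morphisms are those of $\cM$, and it inherits all the operations of the model.

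\begin{theorem}
\label{mltt}
The model has a unit type, $\Sigma$-types and $\Pi$-types with their $\eta$-rules, identity types, and function extensionality. All these formers preserve levels. The simplicial nerve of $\cT$ is equivalent to $\cC$, and so is the localization of $\cT$ at the homotopy equivalences.
\end{theorem}

\begin{proof}
For the unit, $\Sigma$ and $\Pi$, take over the generic instance the identity map, the composite of the two projections, and their dependent product. These are representable fibrations by (M3) and Proposition~\ref{rep}(3). They commute with pullback up to canonical isomorphism, so their universal properties give the remaining rules, naturally in the context.

For the identity types of $X\to\Gamma$, take the fibration $X^{\Delta^1}\to X\times_\Gamma X$, where the cotensor is formed in $\cM_{/\Gamma}$. It presents the diagonal, so it is representable, and it commutes with pullback. Reflexivity is the constant path map $X\to X^{\Delta^1}$. This is a trivial cofibration, so over the generic instance of the elimination rule we can choose a lift against the projection of the motive. The lift is the eliminator, and it computes strictly. Dependent products commute with cotensors, so a pointwise path between two functions is the same as a path between them. This gives function extensionality.

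A map $X\to1$ is representable exactly when $X\simeq j(c)$ for some $c$. By Proposition~\ref{realize}, the objects of $\cT$ are therefore, up to isomorphism, the fibrant objects that are equivalent to some $j(c)$ and are $n$-small for some $n$. Every $j(c)$ occurs, as $E_a$ for some $a:1\to U$. Since $j$ is fully faithful, the simplicial nerve of $\cT$ is equivalent to $\cC$. Finally, if a simplicial category has Kan homs and cotensors by the simplices, then its simplicial nerve is its localization at the homotopy equivalences (dual of \cite[1.3.4.7]{Lur17}). This applies to $\cT$.
\end{proof}

\section{Univalent universes}
\label{s3}

We now determine the homotopy type of $V_n$. Sending a type to its first component defines a map $V_n\to U$.

\begin{proposition}
\label{extension}
The map $V_n\to U$ is a trivial fibration.
\end{proposition}

\begin{proof}
Let $\Gamma'\subseteq\Gamma$ and $a:\Gamma\to U$, and let $(a|_{\Gamma'},Y',X',H')$ be a type of level $n$ over $\Gamma'$. We must extend it to a type of level $n$ over $\Gamma$ with first component $a$.

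Define $Y$ to be $Y'$ on the elements over $\Gamma'$, and $0$ on all others. This is a presheaf, because the elements over $\Gamma'$ are closed under restriction. The part of $Z=Y^+$ over $\Gamma'$ is $Z'=(Y')^+$. Let $X\subseteq Z$ consist of the elements $z$ such that every restriction of $z$ that lies over $\Gamma'$ belongs to $X'$. Then $X\cap Z'=X'$.

The identity on $Z\times\{0\}$, the constant homotopy on $X\times\Delta^1$, and $H'$ on $Z'\times\Delta^1$ agree on overlaps. They form the top arrow of a square
\[
\begin{tikzcd}
Z\times\{0\}\,\cup\,(X\cup Z')\times\Delta^1 \ar[r]\ar[d,hook] & Z\ar[d,two heads]\\
Z\times\Delta^1\ar[r]\ar[ur,dashed,"H"'] & \Gamma
\end{tikzcd}
\]
whose left side is a trivial cofibration. Choose a lift $H$. If a restriction of $H_1(z)$ lies over $\Gamma'$, then it is the image under $H'_1$ of the corresponding restriction of $z$, so it belongs to $X'$. Hence $H_1$ lands in $X$, and $(a,Y,X,H)$ is the required type.
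\end{proof}

Put $V_{\bS,n}=V_n\times_UU_\bS$. By Proposition~\ref{realize}(1), it classifies the types of level $n$ whose projection is an $\bS$-map.

\begin{theorem}
\label{universe}
Suppose that $u$ classifies $\bS$. For each $n$, there is a closed type $\sU_{\bS,n}$ of level $n+1$ with $1.\sU_{\bS,n}\cong V_{\bS,n}\simeq j(u)$. It is a univalent universe, and it is strictly closed under every type former that preserves levels and $\bS$-maps.
\end{theorem}

\begin{proof}
Write $V=V_{\bS,n}$. By Proposition~\ref{extension}, $V\to U_\bS$ is a trivial fibration, so $V$ is fibrant and equivalent to $j(u)$. It is also $(n+1)$-small, so Proposition~\ref{realize}(2) provides $\sU_{\bS,n}$. The terms of this type over $\Gamma$ are naturally in bijection with the types of level $n$ over $\Gamma$ whose projection is an $\bS$-map. We take this bijection as decoding. Strict closure follows at once: the code of a compound type is the unique term that decodes to it.

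For univalence, consider the map $\chi:\Map(\Gamma,V)\to\cR(\Gamma)^\simeq$ given by pulling back the generic type. That type is equivalent to the pullback of $\pi$ to $V$, so \eqref{class} identifies $\chi$ with
\[
\Map(\Gamma,V)\simeq\Map(\Gamma,U_\bS)\subseteq\Map(\Gamma,U).
\]
Thus $\chi$ is, up to equivalence, an inclusion of components.

Let $\mathit{Eq}$ be the context $(A,B:\sU_{\bS,n},\ f:A\to B,\ \mathsf{isEquiv}(f))$. By (M3), the type $A\to B$ presents the internal hom over $V\times V$. The type $\mathsf{isEquiv}(f)$ is a proposition, and it has a term exactly when $f$ is a weak equivalence (see the appendix). Hence $\Map(\Gamma,\mathit{Eq})$ is the space of pairs $A,B\in\Map(\Gamma,V)$ with an equivalence $\chi(A)\simeq\chi(B)$. Its fiber over $A$ is the homotopy fiber of $\chi$ at $\chi(A)$, which is contractible. So the first projection $\mathit{Eq}\to V$ is a trivial fibration. This says that $\Sigma_B(A\simeq B)$ is contractible in the context $A:\sU_{\bS,n}$, which is equivalent to univalence (\cite[Theorem 5.8.2]{UF13}).
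\end{proof}

\begin{remark}
If one only asks for the unsplit structure, fewer cardinals are needed. The fibrant objects equivalent to some $j(c)$ form a $\pi$-tribe, with no assumption on sizes. Given $\kappa_0$ alone, $V_{\bS,0}$ carries a univalent fibration in this tribe, whose strict pullbacks are the $0$-small fibrations that are $\bS$-maps.
\end{remark}

\section{Adding inductive types}
\label{s4}

All the inductive types come from one construction. Fix a map $Q\to\Gamma$ and a fibration $B\to Q$, and let $F$ be the polynomial endofunctor $F(X)=\Sigma_{q:Q}X^{B(q)}$ of $\cM_{/\Gamma}$. It is simplicial, it commutes with base change, and it preserves monomorphisms. By (M3), it also preserves weak equivalences between fibrations over $\Gamma$.

For algebras $e:FE\to E$ and $t:FT\to T$ on fibrations over $\Gamma$, let $\Alg(E,T)$ be the homotopy equalizer of the two maps
\[
\Map_\Gamma(E,T)\rightrightarrows\Map_\Gamma(FE,T),\qquad s\mapsto se,\quad s\mapsto tF(s).
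\]

\begin{definition}
An algebra $E$ on a representable fibration is \emph{homotopy-initial} if, after any base change, $\Alg(E,T)$ is contractible for every algebra $T$ on a representable fibration.
\end{definition}

\begin{proposition}
\label{induction}
Let $E$ be homotopy-initial. There is an algebra $\con:FW\to W$, on a fibration equivalent to $E$, with the following properties.
\begin{enumerate}
\item After any base change, every strict morphism of algebras $p:T\to W$ that is a representable fibration has a section that is a strict morphism of algebras.
\item $W$ is $n$-small after any base change that makes $E$, $Q$ and $B$ $n$-small.
\end{enumerate}
\end{proposition}

\begin{proof}
For $X$ over $E$, regard $FX$ as lying over $E$ through $FX\to FE\to E$. Then $\Phi(X)=(FX)^+$ is an accessible endofunctor of $\cM_{/E}$. Let $W$ be its initial algebra, the colimit of the transfinite chain $\emptyset\to\Phi\emptyset\to\cdots$. The chain commutes with base change in $\Gamma$, so $W$ does too. Since $W\cong(FW)^+$, the map $w:W\to E$ is a trivial fibration. Define $\con$ as the inclusion $FW\to(FW)^+\cong W$. Then $w$ is a strict morphism of $F$-algebras.

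For (2), we may assume that $\Gamma$ is a cell. Then $\Phi$ preserves objects of size less than $\kappa_n$, and it preserves $\mu$-filtered colimits for some regular $\mu<\kappa_n$. The chain stops at stage $\mu$, which has size less than $\kappa_n$.

For (1), everything commutes with base change, so we work over $\Gamma$. Choose a point of $\Alg(E,T)$, that is, a map $s:E\to T$ with a homotopy $se\sim tF(s)$. Since $\Alg(E,E)$ is contractible, $wps$ is homotopic to the identity. Factor $s$ as a trivial cofibration $i:E\to T'$ followed by a fibration $q:T'\to T$. By two-out-of-three, $\rho=pq:T'\to W$ is a trivial fibration.

The map $tF(s)$ is homotopic to $qie$, so it lifts along $q$ to a map $l:FE\to T'$. As $F(i)$ is a trivial cofibration, the left square below has a lift $t'$. This makes $q$, and hence $\rho$, a strict morphism of $F$-algebras. The right square therefore commutes, and it has a lift $\tau$.
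\[
\begin{tikzcd}[column sep=large]
FE\ar[r,"l"]\ar[d,hook,"F(i)"'] & T'\ar[d,two heads,"q"]\\
FT'\ar[r,"tF(q)"']\ar[ur,dashed,"t'"] & T
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[column sep=large]
FT'\ar[r,"t'"]\ar[d,hook] & T'\ar[d,two heads,"\rho"]\\
(FT')^+\ar[r,"\Phi(\rho)"']\ar[ur,dashed,"\tau"] & W
\end{tikzcd}
\]
Now $(T',\tau)$ is a $\Phi$-algebra and $\rho$ is a morphism of $\Phi$-algebras. By initiality, $\rho$ has a section $r$ that is a morphism of $\Phi$-algebras. Restricting to $FW\subseteq\Phi(W)$ gives $r\circ\con=t'F(r)$. So $qr$ is the required section.
\end{proof}

We apply this over the generic instance of each formation rule. We can always take $E$ of the form $E_a$, which is $0$-small, so the former preserves levels by (2). The constructors are given by $\con$. The premises of the elimination rule say precisely that the projection of the motive is a strict morphism of algebras. Thus (1), applied over their generic instance, gives an eliminator that computes strictly. It only remains to find homotopy-initial algebras.

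\begin{proposition}
\label{colimits}
If $\cC$ has finite colimits, the model has empty, sum and pushout types. They preserve levels, and they preserve $\bS$-maps if $\bS$ is closed under fiberwise finite colimits.
\end{proposition}

\begin{proof}
Take $B=\emptyset$, so that $F$ is constant at $Q$. For $Q$, take respectively $\emptyset$, the coproduct $X_1\amalg X_2$ of the two given fibrations, and the double mapping cylinder
\[
X_1\amalg_{X_0}(X_0\times\Delta^1)\amalg_{X_0}X_2
\]
of the given span. In each case $Q$ commutes with base change, and $\Map_\Gamma(Q,T)$ is the space of cocones from the given diagram to $T$.

The pullback functors of $\cC$ are left adjoints. By Proposition~\ref{rep}(1), $\cR(\Gamma)$ therefore has finite colimits, computed in each $\cC_{/c}$ and preserved by base change. Present the colimit cocone by a map $Q\to E$. After any base change, $\Map_\Gamma(E,T)\to\Map_\Gamma(Q,T)$ is an equivalence for every representable fibration $T$. The spaces $\Alg(E,T)$ are its homotopy fibers, so $E$ is homotopy-initial. The claim about $\bS$ holds because $W\simeq E$.

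The resulting eliminator for pushouts is phrased with simplicial paths over the path constructor. The appendix derives the usual rule from it.
\end{proof}

\begin{proposition}
\label{wtypes}
Let $A$ be a type over $\Gamma$ and $A'$ a type over $\Gamma.A$. Suppose that, for each $j(c)\to\Gamma$, the associated polynomial endofunctor of $\cC_{/c}$ has an initial algebra. Then the model has the $W$-type of $A$ and $A'$. If $\Gamma\simeq j(c)$, it suffices to have an initial algebra over this one $c$.

Likewise, if $\cC$ has finite coproducts and $1+(-)$ has an initial algebra, the model has a type of natural numbers of level $0$.
\end{proposition}

\begin{proof}
We first check that these initial algebras are stable under pullback. Let $f:c'\to c$, and let $P$ and $P'$ be the endofunctors over $c$ and $c'$, so that $f^*P\simeq P'f^*$. If $T$ is a $P'$-algebra, then $f_*T$ is a $P$-algebra, by transposing
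\[
f^*Pf_*T\simeq P'f^*f_*T\to P'T\to T.
\]
Mapping spaces of algebras are equalizers as above, so the adjunction $f^*\dashv f_*$ identifies algebra maps $X\to f_*T$ with algebra maps $f^*X\to T$. Hence $f^*$ preserves initial algebras. This proves the assertion about $\Gamma\simeq j(c)$. The hypothesis on $(A,A')$ is checked cell by cell, so we can include it among the premises of the formation rule.

For $W$-types, take $Q=\Gamma.A$ and $B=\Gamma.A.A'$. For the natural numbers, take $\Gamma=1$ and let $B\to Q$ be a coprojection $1\to1\amalg1$, so that $F(X)=1\amalg X$. Let $P$ be the corresponding endofunctor of $\cR(\Gamma)$. For $X$ and $T$ in $\cR(\Gamma)$, we have $\Map_\Gamma(FX,T)\simeq\Map_\Gamma(PX,T)$ naturally. So $\Alg(X,T)$ is the mapping space in the quasicategory of $P$-algebras, and the same holds after base change.

By Proposition~\ref{rep}(1), this quasicategory is the limit of the quasicategories of algebras in the $\cC_{/c}$. These have initial objects, which the transition functors preserve. The limit thus has an initial object that is stable under base change. Any presentation $FE\to E$ of it is homotopy-initial.
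\end{proof}

\section{The case of elementary higher topoi}
\label{s5}

We use the definition of \cite{Che22}, which goes back to Shulman (\cite{Shu17}) and Rasekh (\cite{Ras18}).

\begin{definition}
A \emph{universe class} in $\cC$ is a pullback-stable class of arrows that is classified by an object, and is closed under composition, dependent products, and fiberwise finite limits and colimits. We call $\cC$ an \emph{elementary higher topos} if it has finite limits and colimits, is locally cartesian closed, has a subobject classifier $\Omega$, and each of its arrows lies in a universe class.
\end{definition}

A universe class contains the identities and the relative diagonals of its members, since these are fiberwise terminal objects and equalizers.

\begin{lemma}
\label{directed}
In an elementary higher topos, any two arrows lie in a common universe class.
\end{lemma}

\begin{proof}
It suffices to show that $x\to y$ and $x'\to y'$ are pullbacks of their coproduct. Colimits are stable under pullback, so the initial object $0$ is strict and $0\to1$ is a monomorphism. Let $\bot:1\to\Omega$ classify it. The map $y+y'\to\Omega$ that is $\top$ on $y$ and $\bot$ on $y'$ shows that $y\times_{y+y'}y'\simeq0$. Pulling the coproduct $y+y'$ back to $y$ then gives $y\times_{y+y'}y\simeq y$. Hence $(x+x')\times_{y+y'}y\simeq x$, and symmetrically for $x'$.
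\end{proof}

\begin{theorem}
\label{main}
Let $\cC$ be an elementary higher topos, and assume that there are countably many inaccessible cardinals $\kappa_0<\kappa_1<\cdots$ above its size. Then $\cT$ is a model of homotopy type theory that presents $\cC$. It has the following structure, all of it strictly stable under substitution.
\begin{enumerate}
\item A unit type, $\Sigma$-types, $\Pi$-types, identity types and function extensionality.
\item Empty, sum and pushout types, natural numbers, and the $W$-type of every polynomial that has an initial algebra in the corresponding slice of $\cC$.
\item For each universe class $\bS$ and each $n$, a univalent universe $\sU_{\bS,n}$ presenting the classifier of $\bS$. It is strictly closed under unit, $\Sigma$, $\Pi$, identity, empty, sum and pushout types. Every type belongs to one of these universes, and they include a cumulative hierarchy $\sU_0:\sU_1:\cdots$.
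\item Propositional resizing: a single universe of propositions, presenting $\Omega$, classifies every proposition up to equivalence. Moreover, with $\mathsf{Prop}_n=\Sigma_{A:\sU_n}\mathsf{isProp}(A)$, the inclusions $\mathsf{Prop}_n\to\mathsf{Prop}_{n+1}$ are equivalences.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{mltt} gives (1) and shows that $\cT$ presents $\cC$. Propositions~\ref{colimits} and~\ref{wtypes} give (2). For the natural numbers, we use Rasekh's theorem that $1+(-)$ has an initial algebra $\mathbb{N}$ in every elementary higher topos (\cite{Ras21}).

The formers listed in (3) preserve levels and $\bS$-maps, by Propositions~\ref{rep}(3) and~\ref{colimits}. So Theorem~\ref{universe} gives the universes. A type of $\cT$ has some level $n$, and its projection presents an arrow of $\cC$, which lies in some universe class $\bS$. The type then belongs to $\sU_{\bS,n}$.

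By Lemma~\ref{directed}, we can choose a universe class $\bS_0$ containing $\top:1\to\Omega$ and $\mathbb{N}\to1$. Given $\bS_n$, with universal map $\tilde u_n\to u_n$, choose $\bS_{n+1}$ containing both this map and $u_n\to1$. Put $\sU_n=\sU_{\bS_n,n}$. This type has level $n+1$ and its projection is an $\bS_{n+1}$-map, so $\sU_n:\sU_{n+1}$. We also have $V_{\bS_n,n}\subseteq V_{\bS_{n+1},n+1}$. These inclusions commute strictly with decoding and with the type formers, which were defined without reference to any universe.

For (4), let $\mono$ be the class of monomorphisms, which is classified by $\Omega$. A type is a proposition exactly when its projection is a $\mono$-map (see the appendix). Its first component then lands in $U_\mono$, and lifts along the trivial fibration $V_{\mono,0}\to U_\mono$. So every proposition is equivalent to one in $\sU_{\mono,0}$. Finally, the composite $\mathsf{Prop}_n\to\sU_n\to U$ is a monomorphism of $\cP$ with image $U_\mono\cap U_{\bS_n}=U_\mono$. The inclusions $\mathsf{Prop}_n\to\mathsf{Prop}_{n+1}$ lie over $U$, so they are equivalences.
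\end{proof}

\section*{Appendix - From simplicial homotopies to identity types}
\addcontentsline{toc}{section}{Appendix - From simplicial homotopies to identity types}

\paragraph{Contractible types, equivalences and propositions.}
By construction, a term of an identity type is a simplicial homotopy over the base. Between fibrations over $\Gamma$, homotopy equivalences and weak equivalences coincide. Hence $\mathsf{isContr}(A)$ has a term exactly when the projection of $A$ is a trivial fibration, and $\mathsf{isEquiv}(f)$ has a term exactly when $f$ is a weak equivalence. Here $\mathsf{isEquiv}$ means bi-invertibility, which is a proposition by function extensionality (\cite[Theorem 4.3.2]{UF13}).

A term of $\mathsf{isProp}(A)$ is a section of the path fibration, which presents the diagonal of $\Gamma.A\to\Gamma$. A diagonal always has a retraction, so it has a section exactly when it is an equivalence. Thus $A$ is a proposition exactly when its projection is a monomorphism of $\cP$. A map $\sigma$ to $\Gamma$ factors through this monomorphism exactly when $A\sigma$ has a term, since the projection is a fibration.

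\paragraph{The elimination rule for pushouts.}
Let $T$ be a type over $W$. Consider the fibration
\[
T^{\Delta^1}\to W^{\Delta^1}\times_{W\times W}(T\times T),
\]
formed in $\cM_{/\Gamma}$. It is representable, because over each $j(c)\to\Gamma$ it is a map between representable presheaves. As in Section~\ref{s2}, it defines a type $\mathsf{Path}_\gamma(v,v')$ of paths from $v:T(x)$ to $v':T(y)$ lying over $\gamma:\Id(x,y)$. A section $s$ of $T$ gives a term $s\circ\gamma$ of $\mathsf{Path}_\gamma(sx,sy)$.

When $\gamma$ is reflexivity, this type is isomorphic to $\Id_{T(x)}(v,v')$, and $s\circ\gamma$ corresponds to reflexivity. Path induction therefore gives an equivalence
\[
\theta:\mathsf{Path}_\gamma(v,v')\simeq\Id(\gamma_*v,v'),
\]
together with a path $\theta(s\circ\gamma)=\mathsf{apd}_s(\gamma)$.

The premises of the usual rule (\cite[Section 6.8]{UF13}) are two point cases and a family $m$ of dependent paths over the path constructor $\mathsf{glue}$. The point cases and $\theta^{-1}m$ form a lift of $\con:Q\to W$ to $T$. The eliminator of Section~\ref{s4} returns a section $s$ that computes strictly on points and satisfies $s\circ\mathsf{glue}\equiv\theta^{-1}m$. It follows that $\mathsf{apd}_s(\mathsf{glue})=m$, which is the usual computation rule.

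\end{document}
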